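\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\BM}{\mathbf{M}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fr}{\mathfrak{r}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\height}{ht}
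\DeclareMathOperator{\minht}{minht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[A short proof of effective equidistribution]{A short proof of effective equidistribution for periodic orbits of semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wieser's effective equidistribution theorem for periodic orbits of semisimple groups, with arbitrary centralizer, on congruence quotients. The two substantial inputs are property $(\tau)$ and the non-divergence estimate of Kleinbock and Margulis. The closing lemma and the avoidance principle that we need are proved here by linear algebra. Neither effective algebraic geometry nor effective generation of Lie algebras is used.
\end{abstract}

\maketitle

\section{Introduction}

Ratner's measure classification \cite{Ratner} and the theorem of Mozes and Shah \cite{MS} describe the limits of periodic orbits of a group generated by unipotent elements. Roughly speaking, such orbits equidistribute unless they escape to infinity or are trapped in smaller homogeneous subspaces. This article is about the rate of equidistribution in the following setting:
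\begin{itemize}
\item $\G$ is a connected semisimple $\Q$-group, $G=\G(\R)$, and $G^+$ is the identity component of $G$.
\item $\Gamma\subset\G(\Q)$ is a congruence subgroup and $X=\Gamma\backslash G$.
\item $H<G$ is a connected semisimple subgroup with no compact factors.
\end{itemize}
Let $\mathcal H$ be the class of connected $\Q$-subgroups of $\G$ whose radical is unipotent. The obstructions to equidistribution are the orbits $\Gamma\BM(\R)g$, $\BM\in\mathcal H$, of small discriminant. The discriminant, the minimal height $\minht$ of an orbit and the Sobolev norms $\Sob_d$ are recalled in \S\ref{sec:heights}. We write $\mu_{xH}$ and $\mu_{xG^+}$ for the invariant probability measures on the indicated orbits.

Our purpose is to give a new proof of the main theorem of \cite{Wieser}.

\begin{theorem}[Wieser]\label{thm:main}
There are $\delta>0$ and $d\ge1$, depending only on $G$ and $H$, for which the following holds. Let $xH=\Gamma gH$ be a periodic orbit and let $D>0$. Assume that
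\begin{equation}\label{eq:hyp}
\disc(\Gamma\BM(\R)g)\ge D
\end{equation}
whenever $\BM\in\mathcal H$ is a proper subgroup of $\G$ with $xH\subset\Gamma\BM(\R)g$. Then for all $f\in C_c^\infty(X)$
\[
\Big|\int f\,d\mu_{xH}-\int f\,d\mu_{xG^+}\Big|\ll_{G,H,\Gamma}D^{-\delta}\minht(xH)\,\Sob_d(f).
\]
\end{theorem}

\subsection{Earlier work}

Einsiedler, Margulis and Venkatesh \cite{EMV} obtained a polynomial rate when $H$ has finite centralizer. Particular groups with infinite centralizer were treated in \cite{AELM,EW}, and the general case in \cite{Wieser}. In addition to property $(\tau)$, the proof in \cite{Wieser} draws on three substantial results:
\begin{itemize}
\item the effective avoidance principle of Lindenstrauss, Margulis, Mohammadi and Shah \cite{LMMS}, which uses an effective Nullstellensatz;
\item the effective closing lemma of these authors and Wieser \cite{LMMSW}, which uses \cite{LMMS}, height bounds for Zariski closures, and an effective {\L}ojasiewicz inequality;
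\item the effective generation of Lie algebras from \cite[\S7]{EMV}.
\end{itemize}
The later adelic theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW}, which concerns compact quotients, also goes through an effective closing lemma and effective generation. For certain groups there are effective equidistribution theorems for orbits that need not be periodic; see for instance \cite{LMW,Lin,LMY}.

The proof below uses none of the three results just listed. It also does without the relative traces of Sobolev norms in \cite{EMV}, and the centralizer requires no separate case. Our avoidance principle and closing lemma concern typical points of $xH$ only. They do not recover the pointwise theorems of \cite{LMMS,LMMSW}, and this is one reason why their proofs are short.

\subsection{Ideas of the proof}

We keep the plan of \cite{EMV}, which makes Ratner's argument effective: $\mu=\mu_{xH}$ is shown to be almost invariant in more and more directions. As in \cite{Wieser}, progress is forced by a closing lemma for a one-parameter unipotent group $U=\{\exp(t\z)\}<H$. We carry out the steps differently.

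\subsubsection{Subspaces in place of subalgebras}
We measure almost invariance by the seminorm $p(Z)=\sup\{|\mu(Zf)|:\norm f_{C^2}\le1\}$ on $\Fg=\operatorname{Lie}(G)$. It is enough to show that $p$ cannot be extremely small on a proper subspace $\Fs$ while being fairly large on $\Fs^\perp$. We never need $\Fs$ to be a Lie algebra. If there is such a gap, a first order Taylor expansion along $U$-orbits shows that the displacement between two nearby typical points almost preserves $\Fs$. The adjustment of the two points along $\Fs$ that precedes the expansion is the one in \cite[\S14]{EMV}.

\subsubsection{Matrix algebras in place of Zariski closures}
The returns of a $U$-orbit to a small ball yield elements of $\Gamma$. The idea of letting the object they generate stabilize as the time grows is taken from \cite{LMMSW}, where that object is an algebraic group. We use the associative subalgebra of $\End(\Fg)$ that they generate. Its Pl\"ucker vector is almost fixed by $U$, since recurrence is incompatible with polynomial growth. This is the mechanism of the dynamical proofs of Borel's density theorem, cf.\ \cite{Furstenberg}. By avoidance the vector is fixed by $G$, so the algebra contains $\Ad(G)$. Almost preserving $\Fs$ is a linear condition, and so it would pass from the displacements to $G$. This is impossible.

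\subsubsection{Avoidance from non-divergence}
A lattice vector $v$ of moderate size that is almost fixed by $U$ is short for a norm giving small weight to $v$ and large weight to $\z v$. As in the Diophantine applications in \cite{KM}, quantitative non-divergence then applies. Its exceptional case produces an orbit that violates \eqref{eq:hyp}.

\subsection{Overview}
Notation and the seminorm $p$ are introduced in \S\ref{sec:prelim}, and the ergodic theorem in \S\ref{sec:erg}. The avoidance principle and the closing lemma are in \S\ref{sec:avoid}. We obtain additional almost invariance in \S\ref{sec:add} and conclude in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup and conventions}

Let $n=\dim\Fg$ and $\Fh=\operatorname{Lie}(H)$. Fix a homomorphism $\SL_2(\R)\to H$ which is non-trivial in every simple factor of $H$. Let $u_t=\exp(t\z)$ be the image of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and let $U=\{u_t\}$. A subspace of $\Fg$ is called \emph{invariant} if $\SL_2(\R)$ preserves it.

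Write $\Fg=\bigoplus_iP_i\otimes N_i$, where the $P_i$ are distinct irreducible (hence absolutely irreducible) representations of $\SL_2(\R)$ and the action on $N_i$ is trivial. Choose inner products on all $P_i$ and $N_i$, and give $\Fg$ the resulting inner product. The invariant subspaces are the sums $\bigoplus_iP_i\otimes N_i'$ with $N_i'\subset N_i$. Hence their orthogonal complements are invariant (compare \cite[\S2.1]{Wieser}). The inner product defines a left-invariant Riemannian metric $\dist$ on $G$, and so a metric on $X$. Put $|g|=\max\norm{\Ad(g^{\pm1})}$.

Functions on $X$ are real and smooth. We write $(gf)(y)=f(yg)$, and $Zf$ for the derivative along $Z\in\Fg$. The norm $\norm f_{C^k}$ is the supremum of $\norm{Z_1\cdots Z_jf}_\infty$ over $0\le j\le k$ and unit vectors $Z_i$.

Implicit constants may depend on $\G,H,\Gamma$ and the choices just made, but not on the orbit. The symbols $\star$ and $A_1,A_2,\dots$ denote positive exponents depending only on $G$ and $H$. The value of $\star$ may change at each occurrence.

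\subsection{Height, discriminant and Sobolev norms}\label{sec:heights}

Fix a $\Gamma$-invariant lattice $\Fg_\Z\subset\Fg(\Q)$ that is closed under the bracket. The height $\height(\Gamma g)$ is the reciprocal of the length of a shortest non-zero vector in $\Ad(g^{-1})\Fg_\Z$, and $\minht(xH)$ is its infimum over $xH$. By Minkowski's theorem, $\height\gg1$. For $\BM\in\mathcal H$ with Lie algebra $\mathfrak m$, the discriminant $\disc(\Gamma\BM(\R)g)$ is the covolume of $\Ad(g^{-1})(\mathfrak m\cap\Fg_\Z)$ in its span. Finally,
\[
\Sob_d(f)^2=\sum_{\mathcal D}\norm{(1+\height)^d\,\mathcal Df}_{L^2(X)}^2,
\]
where $\mathcal D$ ranges over the monomials of degree at most $d$ in an orthonormal basis of $\Fg$. A different choice of lattice or inner product changes these quantities by bounded factors. The Sobolev inequality gives $\norm f_{C^1}\ll\Sob_d(f)$ for some $d$ depending only on $G$; see \cite[\S5]{EMV}. It therefore suffices to prove Theorem~\ref{thm:main} with $\norm f_{C^1}$ in place of $\Sob_d(f)$.

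We recall a standard consequence of reduction theory. If $Q$ is large and $\height(y)\le Q$, then
\begin{equation}\label{eq:reduction}
\begin{gathered}
y=\Gamma g\ \text{ for some $g$ with }|g|\le Q^\star,\\
b\mapsto yb\ \text{ is injective on the ball of radius $Q^{-\star}$ about $e\in G$.}
\end{gathered}
\end{equation}
Indeed, by \cite{BorelBook} we can take $g=cak$, with $c$ in a finite subset of $\G(\Q)$, $k$ in a compact set, and $a$ in a maximal $\Q$-split torus with $\chi(a)\gg1$ for all simple roots $\chi$. Rational root vectors show that $\chi(a)\ll Q$, which gives the first claim. The second follows, because $\Ad(\Gamma)$ preserves $\Fg_\Z$ and $\Ad$ has finite kernel.

\subsection{Standing assumptions}

From now on the orbit $xH$ and the number $D$ are as in Theorem~\ref{thm:main}, and $\mu=\mu_{xH}$. Put $R_0=D^\delta$, where $\delta\in(0,1)$ will be chosen in \S\ref{sec:proof}. No other exponent will depend on $\delta$. The theorem is trivial if $R_0\ll1$ or $\minht(xH)>R_0$. So we assume that
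\begin{equation}\label{eq:standing}
\minht(xH)\le R_0,\quad\text{and $R_0$ exceeds a sufficiently large constant.}
\end{equation}
Implicit constants can thus be absorbed into powers of any $R\ge R_0$.

We use \eqref{eq:hyp} only for groups with $gHg^{-1}\subset\BM(\R)$. In this form it holds for every representative $\gamma gh$ of a point of $xH$. Indeed, one can conjugate $\BM$ by $\gamma$, and $H$ acts on $\Ad(g^{-1})\mathfrak m$ with determinant one.

By Borel's density theorem \cite{BorelDensity}, the Zariski closure of $gHg^{-1}$ is defined over $\Q$. Its normal closure $\mathbf N$ in $\G$ therefore belongs to $\mathcal H$. There are finitely many possibilities for $\mathbf N$, and $\disc(\Gamma\mathbf N(\R)g)$ does not depend on $g$. As $D$ is large, $\mathbf N=\G$. An ideal of $\Fg$ containing $\z$ contains $\Fh$, so
\begin{equation}\label{eq:noideal}
\text{no proper ideal of $\Fg$ contains $\z$.}
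\end{equation}

\subsection{Almost invariance}

\begin{definition}
For $Z\in\Fg$ let $p(Z)=\sup\{|\mu(Zf)|:\norm f_{C^2}\le1\}$. We call $\mu$ \emph{$\varepsilon$-almost invariant} under a subspace $\Fs\subset\Fg$ if $p(Z)\le\varepsilon\norm Z$ for all $Z\in\Fs$.
\end{definition}

This is an infinitesimal version of the notion in \cite{EMV}. The function $p$ is a seminorm which vanishes on $\Fh$ and satisfies $p(Z)\le\norm Z$.

\begin{lemma}\label{lem:p}
Let $Y,Z\in\Fg$ with $\norm Y\le1$.
\begin{enumerate}
\item[(a)] $|\mu(\exp(Y)f)-\mu(f)|\ll p(Y)^{1/2}\norm f_{C^1}$ for all $f$.
\item[(b)] $p(\Ad(\exp Y)Z)\ll p(Z)+p(Y)^{1/2}\norm Z$.
\item[(c)] There are at most $n$ functions $f_i$ with $\norm{f_i}_{C^2}\le1$, independent of $Z$, such that $p(Z)\le2\sum_i|\mu(Zf_i)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating $t\mapsto\mu(\exp(tY)f)$ bounds the left side by $O(p(Y)\norm f_{C^2})$. Convolution with a bump function of radius $\theta\le1$ gives $f_\theta$ with $\norm{f-f_\theta}_\infty\ll\theta\norm f_{C^1}$ and $\norm{f_\theta}_{C^2}\ll\theta^{-1}\norm f_{C^1}$. The left side is thus $\ll(\theta+p(Y)/\theta)\norm f_{C^1}$. Optimize in $\theta$.

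(b) We have
\begin{equation}\label{eq:conj}
(\Ad(b)Z)f=b\,(Z(b^{-1}f))\qquad(b\in G).
\end{equation}
Take $b=\exp Y$ and apply (a) to the function $Z(b^{-1}f)$.

(c) The functionals $Z\mapsto\mu(Zf)$ with $\norm f_{C^2}\le1$ form a bounded subset of $\Fg^*$. Choose from it a basis of its span whose determinant is, in absolute value, at least half of the supremum. By Cramer's rule, every member of the set has coordinates in $[-2,2]$ in this basis.
\end{proof}

The next lemma is all that we need in place of effective generation.

\begin{lemma}\label{lem:enlarge}
Let $\mu$ be $\varepsilon$-almost invariant under an invariant subspace $\Fs$, and let $Z\in\Fs^\perp$ be a unit vector with $p(Z)\le\varepsilon$. Then $\mu$ is $O(\varepsilon)$-almost invariant under an invariant subspace $\Fs'\supsetneq\Fs$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj} we have $p(\Ad(h)Z)\ll_hp(Z)$ for $h\in H$. By Burnside's theorem, finitely many elements of $\SL_2(\R)$ span the algebra $\mathcal E=\bigoplus_i\End(P_i)\otimes1$. Hence $p(aZ)\ll\norm a\varepsilon$ and $aZ\in\Fs^\perp$ for all $a\in\mathcal E$. Expand $Z$ in orthonormal bases of the $P_i$. Some term $v_0\otimes w\in P_i\otimes N_i$ has $\norm{v_0}=1$ and $\norm w\gg1$. Every $v\otimes w$ with $v\in P_i$ equals $aZ$ for some $a\in\mathcal E$ with $\norm a=\norm v$. So the orthogonal sum $\Fs'=\Fs\oplus(P_i\otimes w)$ has the required property.
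\end{proof}

\section{An effective ergodic theorem}\label{sec:erg}

The congruence assumption enters through property $(\tau)$. Its proof was completed by Clozel \cite{Clozel}, after work of Selberg, Kazhdan, Jacquet--Langlands and Burger--Sarnak. For the following form see \cite[\S6]{EMV}; the centralizer plays no role in it.

\begin{theorem}[Property $(\tau)$]\label{thm:tau}
Let $S<G$ be connected and semisimple without compact factors, and let $\SL_2(\R)\to S$ be non-trivial in every simple factor. There is an integer $q\ge1$, independent of the congruence subgroup $\Gamma$, such that $L_0^2(yS)^{\otimes q}$ is a tempered representation of $\SL_2(\R)$ for every periodic orbit $yS\subset X$.
\end{theorem}

This applies to $S=H$ and, by \eqref{eq:noideal}, to $S=G^+$. Take $q$ valid for both and put $\kappa=1/(6q)$. For $\nu\in\{\mu,\mu_{xG^+}\}$ we get
\begin{equation}\label{eq:mixing}
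|\nu(f\cdot u_tf)-\nu(f)^2|\ll(1+|t|)^{-3\kappa}\norm f_{C^1}^2.
\end{equation}
Indeed, write $f-\nu(f)=\sum_jf_j$ as a sum of $\SO(2)$-eigenvectors in $L^2(\nu)$. Then $\sum_j\norm{f_j}\ll\norm f_{C^1}$, and the bound of \cite{CHH} for tempered representations gives $|\langle u_tf_i,f_j\rangle|^q\ll(1+|t|)^{-1/2}\norm{f_i}^q\norm{f_j}^q$. In particular, $U$ acts ergodically on $(X,\mu)$.

For $T\ge1$ and an integer $k\ge0$ define
\[
I^\nu_{T,k}f(y)=\int_0^1s^k\big(f(yu_{Ts})-\nu(f)\big)\,ds,\qquad I_{T,k}=I^\mu_{T,k}.
\]
From \eqref{eq:mixing} and $|u_t|\ll(1+|t|)^{n-1}$ we obtain
\begin{equation}\label{eq:variance}
\nu\big((I^\nu_{T,k}f)^2\big)\ll T^{-3\kappa}\norm f_{C^1}^2,\qquad\norm{I^\nu_{T,k}f}_{C^1}\ll T^{n-1}\norm f_{C^1}.
\end{equation}

We need genericity only for a bounded number of functions. Let $\mathcal F$ consist of the functions $f_i$ of Lemma~\ref{lem:p}(c) and their derivatives along an orthonormal basis of $\Fg$. For $\tau\ge1$ put
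\[
\Phi_\tau=\sum_{\substack{T=1,2,4,\dots\\T\le\tau}}\ \sum_{k=0}^{2n}\ \sum_{f\in\mathcal F}T^{2\kappa}(I_{T,k}f)^2.
\]
Points at which $\Phi_\tau\ll1$ serve as generic points.

\begin{proposition}\label{prop:generic}
Suppose that $\mu$ is $\tau^{-2n}$-almost invariant under a subspace $\Fs$. Then there is a set $E\subset X$ with $\mu(E)\ge\frac12$ such that
\[
\int_{Y\in\Fs,\ \norm Y\le1}\Phi_\tau(y\exp Y)\,dY\ll1\qquad\text{for all }y\in E.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:variance} and $|I_{T,k}f|\le2$, we have $\mu(\Phi_\tau)\ll1$ and $\norm{\Phi_\tau}_{C^1}\ll\tau^n$. Lemma~\ref{lem:p}(a) gives $\mu(\exp(Y)\Phi_\tau)\ll1$ for $Y$ in the unit ball of $\Fs$. Integrate over $Y$ and apply Markov's inequality.
\end{proof}

\section{Avoidance and a closing lemma}\label{sec:avoid}

\subsection{Diophantine points}

We use quantitative non-divergence in the following form.

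\begin{theorem}[Kleinbock--Margulis]\label{thm:KM}
For every $m$ there are $C>0$ and $\alpha\in(0,1]$ with the following property. Let $\Lambda$ be a lattice in a Euclidean space of dimension at most $m$, and let $(u_t)$ be a one-parameter unipotent group of linear maps of this space. Suppose that $\Lambda\cap W$ has covolume at least $1$ in $W$ for every non-zero $(u_t)$-invariant subspace $W$ spanned by vectors of $\Lambda$. Then for all $\varepsilon>0$ and all sufficiently large $T$,
\[
\big|\{t\in[0,T]:u_{-t}\Lambda\text{ has a non-zero vector of length}<\varepsilon\}\big|\le C\varepsilon^\alpha T.
\]
\end{theorem}

This is \cite[Theorem 5.2]{KM} for a polynomial map. The hypothesis there is that each primitive subgroup has covolume bounded below at some time in $[0,T]$. It holds for large $T$, since only finitely many primitive subgroups of $\Lambda$ have covolume less than $1$, and the covolume of a non-invariant one is unbounded in $t$. It matters for us that $C$ and $\alpha$ do not depend on the Euclidean norm.

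Let $G$ act on $\End(\Fg)$ by left multiplication, $a\mapsto\Ad(g)a$, and put
\[
V=\Fg\oplus\bigwedge\End(\Fg),\qquad V_\Z=\Fg_\Z\oplus\bigwedge\End(\Fg_\Z),\qquad m=\dim V.
\]
Here $\bigwedge$ is the full exterior algebra. To $y=\Gamma g$ we attach the lattice $V_y=g^{-1}V_\Z$. The following is a linear analogue of the notion in \cite{LMMS}.

\begin{definition}
Let $R\ge R_0$. A point $y\in X$ is \emph{$R$-Diophantine} if every $v\in V_y$ with
\begin{equation}\label{eq:dio}
\norm v\le R\quad\text{and}\quad\norm{\z v}\le R^{-2m-1}
\end{equation}
is fixed by $G$.
\end{definition}

Since $\Fg\subset V$ has no non-zero fixed vectors, an $R$-Diophantine point has height at most $R^{2m+2}$.

\begin{proposition}[Avoidance]\label{prop:avoid}
There is $A_1$ such that, if $R\ge R_0$ and $R^{A_1}\le D$, the set of points which are not $R$-Diophantine has $\mu$-measure $\ll R^{-\alpha}$.
\end{proposition}

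\begin{proof}
In this proof we replace $V$ by its quotient by the rational subspace of $G$-fixed vectors, with the quotient norm and the image lattice. By complete reducibility, $V$ now has no non-zero fixed vectors. Define a Euclidean norm on $V$ by
\[
\norm v_*^2=R^{-4}\norm v^2+R^{4m}\norm{\z v}^2.
\]
If $y$ is not $R$-Diophantine, then $V_y$ contains a non-zero vector with $\norm v_*<2/R$.

By ergodicity and \eqref{eq:standing}, we can choose $y\in xH$ of height at most $2R$ such that $yU$ is dense in $xH$ and Birkhoff's theorem holds at $y$ for the set in question. Write $y=\Gamma g$ with $|g|\le R^\star$. As $V_{yu_t}=u_{-t}V_y$, it suffices to verify the hypothesis of Theorem~\ref{thm:KM} for $V_y$ and $\norm\cdot_*$.

Let $W\ne0$ be a $U$-invariant subspace spanned by vectors of $V_y$. The wedge product of a basis of $W\cap V_y$ has the form $g^{-1}w$ with $w\in\bigwedge V_\Z$. Let $\lambda_i$ be the singular values of $\z|_W$. The covolume of $W\cap V_y$ for $\norm\cdot_*$ is
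\begin{equation}\label{eq:covol}
\norm{g^{-1}w}\prod_i(R^{-4}+R^{4m}\lambda_i^2)^{1/2}\ \ge\ \norm{g^{-1}w}\max\big(R^{-2m},\,R^2\norm{\z|_W}\big).
\end{equation}
We must show that this is at least $1$.

Suppose first that $G$ fixes $w$. Then $\norm{g^{-1}w}=\norm w\gg1$ and $W$ is $G$-invariant. By \eqref{eq:noideal}, $\z$ acts non-trivially on each non-zero $G$-invariant subspace of $V$. These subspaces form a compact subset of the Grassmannian, so $\norm{\z|_W}\gg1$. Thus \eqref{eq:covol} is $\gg R^2$, and hence at least $1$.

Suppose now that $G$ does not fix $w$, and that \eqref{eq:covol} is less than $1$. Then $\norm w\le R^\star$. The vector $g^{-1}w$ is fixed by $U$. The closed set $\{y':g^{-1}w\in\bigwedge V_{y'}\}$ therefore contains $yU$, and hence $yH$. This says that the connected set $Hg^{-1}w$ lies in the lattice $\bigwedge V_y$. So $gHg^{-1}$ fixes $w$.

Let $\mathbf L\ne\G$ be the identity component of the stabilizer of $w$, and let $\BM=[\mathbf L,\mathbf L]$. The derived group of a connected group has unipotent radical equal to its radical, so $\BM\in\mathcal H$. Since $H$ is perfect, $gHg^{-1}\subset\BM(\R)$. The Lie algebra of $\mathbf L$ is the kernel of $Z\mapsto Zw$. By Cramer's rule it is spanned by vectors of $\Fg_\Z$ of length at most $R^\star$. Their brackets span the Lie algebra of $\BM$. Hence
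\[
D\le\disc(\Gamma\BM(\R)g)\le R^\star,
\]
which is a contradiction if $A_1$ is large enough.
\end{proof}

\subsection{The closing lemma}

Given a subspace $\Fs\subset\Fg$, let $\pi$ be the orthogonal projection onto $\Fs^\perp$, and put
\[
\Delta(a)=\norm{\pi\circ a|_\Fs}\quad(a\in\End(\Fg)),\qquad\Delta(b)=\Delta(\Ad b)\quad(b\in G).
\]
Thus $\Delta$ is a seminorm on $\End(\Fg)$ which vanishes exactly on the maps preserving $\Fs$, and
\begin{equation}\label{eq:leibniz}
\Delta(aa')\le\Delta(a)\norm{a'}+\norm a\Delta(a').
\end{equation}

\begin{proposition}[Closing lemma]\label{prop:closing}
There is $A_2\ge1$ with the following property. Let $R\ge R_0$ with $R^{A_2}\le D$, let $\Fs$ be an invariant subspace with $\Fh\subset\Fs\subsetneq\Fg$, and let $E\subset X$ satisfy $\mu(E)\ge\frac12$. Then there are $y\in E$ and $b\in G$ with
\[
yb\in E,\qquad\dist(b,e)\le R^{-1},\qquad\Delta(b)\ge R^{-A_2}.
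\]
\end{proposition}

\begin{proof}
Put $T_j=R^{\ell^j}$ for $0\le j\le2n^2$. The number $\ell$ will be chosen in Step 2, and the exponents $\star$ in this proof do not depend on it. We take $A_2\ge A_1\ell^{2n^2}$.

\emph{Step 1: a point with many returns.} By Proposition~\ref{prop:avoid}, the set $E'$ of points of $E$ which are $T_j$-Diophantine for every $j$ has measure at least $\frac14$. Its points have height at most $R^\star$. By \eqref{eq:reduction} and the finiteness of the volume of $X$, it can be covered by $R^\star$ balls of radius $R^{-2}$. So there are $\beta=R^{-\star}$ and a set $B\subset E'$ of diameter less than $R^{-1}$ with $\mu(B)\ge R\beta$.

Let $B_j$ be the set of $y\in B$ with $|\{t\in[-T_j,T_j]:yu_t\in B\}|\le\beta T_j$. Any $U$-orbit segment of length $T_j$ spends time at most $\beta T_j$ in $B_j$, as one sees by starting from one of its visits to $B_j$. By invariance of $\mu$ it follows that $\mu(B_j)\le\beta$. Hence there is a point $y\in B$ lying in no $B_j$. Write $y=\Gamma g$ with $|g|\le R^\star$.

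Call $t$ a \emph{return time} if $yu_t\in B$. For each return time choose $\gamma_t\in\Gamma$ and $b_t\in G$ with
\begin{equation}\label{eq:return}
gu_t=\gamma_tgb_t,\qquad\dist(b_t,e)\le R^{-1}.
\end{equation}

\emph{Step 2: the algebra generated by the returns.} Let $\mathcal A_j\subset\End(\Fg)$ be the unital real algebra generated by the $\Ad(\gamma_t)$ with $|t|\le T_j$. These algebras increase with $j$ and have dimension between $1$ and $n^2$. So $\mathcal A_j=\mathcal A_{j+2}$ for some $j\le2n^2-2$. Call this algebra $\mathcal A$, and put $T=T_j$.

The span of the words of length at most $i$ in the generators grows strictly with $i$ until it equals $\mathcal A$. Hence $\mathcal A$ has a basis $a_1,\dots,a_k$ of words of length at most $n^2$ in the $\Ad(\gamma_t)$, $|t|\le T$. By \eqref{eq:return} we have $\norm{a_i}\le T^\star$. Thus
\[
w=a_1\wedge\dots\wedge a_k\in V_\Z\quad\text{and}\quad v=g^{-1}w\in V_y
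\]
satisfy $\norm w\gg1$ and $\norm v\le T^\star$.

Let $t$ be a return time with $|t|\le T_{j+2}$. Then $\Ad(\gamma_t)\mathcal A=\mathcal A$. Since $\gamma_t$ is an automorphism of $V_\Z$, this gives $\gamma_tw=\pm w$. By \eqref{eq:return},
\[
u_{-t}v=b_t^{-1}g^{-1}\gamma_t^{-1}w=\pm b_t^{-1}v.
\]
The polynomial $t\mapsto u_{-t}v$ has degree less than $m$. We have shown that it is $O(\norm v)$ on a subset of $[-T_{j+2},T_{j+2}]$ of measure at least $\beta T_{j+2}$. That subset contains $m$ points at mutual distances $\gg\beta T_{j+2}$. Lagrange interpolation at these points bounds the derivative at $0$:
\[
\norm{\z v}\ll\beta^{-m}\norm v/T_{j+2}\le T^\star/T_{j+2}.
\]
Fix $\ell\ge2m+2$ so large that these estimates give $\norm v\le T^\ell=T_{j+1}$ and $\norm{\z v}\le T_{j+1}/T_{j+2}=T_{j+1}^{1-\ell}$. As $y$ is $T_{j+1}$-Diophantine, $G$ fixes $v$, and hence $w$. So $\Ad(G)\mathcal A=\mathcal A$. Since $1\in\mathcal A$, we conclude that $\Ad(G)\subset\mathcal A$.

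\emph{Step 3: conclusion.} By \eqref{eq:noideal} there are $h_1,\dots,h_n\in G$, depending only on $\z$, such that the vectors $\Ad(h_i)\z$ form a basis of $\Fg$. As $\z\in\Fs\ne\Fg$, one of the $h_i$, say $h$, satisfies $\Delta(h)\gg1$. Write $\Ad(ghg^{-1})=\sum_ic_ia_i$. Replacing $a_i$ by this sum in the definition of $w$ yields $c_iw$, so $|c_i|\le T^\star$.

Now conjugate by $g^{-1}$ and use $g^{-1}\gamma_tg=u_tb_t^{-1}$. This expresses $\Ad(h)$ as a linear combination, with coefficients $c_i$, of words of length at most $n^2$ in the $\Ad(u_tb_t^{-1})$, $|t|\le T$. Since $\Delta(1)=\Delta(u_t)=0$, inequality \eqref{eq:leibniz} gives
\[
1\ll\Delta(h)\le T^\star\sup_t\Delta(b_t^{-1}).
\]
So $\Delta(b_t^{-1})\ge T^{-\star}\ge R^{-A_2}$ for some return time $t$, if $A_2$ is large enough. The point $yu_t=yb_t\in E$ and the element $b_t^{-1}$ are as required.
\end{proof}

\section{Additional almost invariance}\label{sec:add}

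We now show that a gap in the seminorm $p$ leads to the opposite of the conclusion of the closing lemma. Put $A_3=6n/\kappa+4$.

\begin{proposition}\label{prop:shear}
Let $R\ge R_0$ and $\tau\ge R^{A_3}$. Let $\Fs\supset\Fh$ be an invariant subspace and $\Fr=\Fs^\perp$. Suppose that
\begin{equation}\label{eq:gap}
p(Z)\le\tau^{-2n}\norm Z\quad(Z\in\Fs),\qquad p(Z)\ge R^{-1}\norm Z\quad(Z\in\Fr).
\end{equation}
Let $E$ be the set from Proposition~\ref{prop:generic}. If $y,yb\in E$ and $\dist(b,e)\le R^{-A_3}$, then $\Delta(b)\ll R^2\tau^{-\kappa}$.
\end{proposition}

\begin{proof}
\emph{Step 1: making the displacement transversal.} The map $(Y,r)\mapsto\exp(Y)\exp(r)$ on $\Fs\times\Fr$ is a chart near the identity. Since $\Fs\perp\Fr$, the size of the chart and the bounds on its derivatives are uniform in $\Fs$. For $Y$ in a ball $\Omega\subset\Fs$ about $0$ of small fixed radius, we can therefore write
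\[
b\exp(Y)=\exp(\sigma(Y))\exp(r(Y)),\qquad\sigma(Y)\in\Fs,\quad r(Y)\in\Fr.
\]
For $b=e$ we would have $\sigma(Y)=Y$ and $r(Y)=0$. Hence $\norm{r(Y)}\ll R^{-A_3}$, and $\sigma$ is $O(R^{-A_3})$-close to the identity in $C^1(\Omega)$. In particular, $\sigma$ maps $\Omega$ injectively into the unit ball, with Jacobian at least $\frac12$. As $y,yb\in E$,
\[
\int_\Omega\big(\Phi_\tau(y\exp\sigma(Y))+\Phi_\tau(yb\exp Y)\big)\,dY\ll1.
\]
Fix $Y\in\Omega$ at which the integrand is $\ll1$. Put $r=r(Y)$, $y_1=y\exp\sigma(Y)$ and $y_2=yb\exp Y$. Then $y_2=y_1\exp(r)$, and
\begin{equation}\label{eq:generic}
|I_{T,k}f(y_i)|\ll T^{-\kappa}
\end{equation}
for $i=1,2$, all $f\in\mathcal F$, all $k\le2n$ and all powers of two $1\le T\le\tau$.

\emph{Step 2: Taylor expansion.} For such $T$ write
\[
\Ad(u_{-Ts})r=\sum_{j<n}s^jr_j,\qquad r_j=\frac{(-T)^j}{j!}(\ad\z)^jr\in\Fr,\qquad M=M(T)=\max_j\norm{r_j}.
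\]
Let $f$ be one of the functions in Lemma~\ref{lem:p}(c). Since $y_2u_{Ts}=y_1u_{Ts}\exp(\sum_js^jr_j)$, we have for $s\in[0,1]$
\[
f(y_2u_{Ts})-f(y_1u_{Ts})=\sum_{j<n}s^j\,(r_jf)(y_1u_{Ts})+O(M^2).
\]
Multiply by $s^k$, where $0\le k<n$, and integrate:
\[
I_{T,k}f(y_2)-I_{T,k}f(y_1)=\sum_{j<n}\Big(\frac{\mu(r_jf)}{j+k+1}+I_{T,j+k}(r_jf)(y_1)\Big)+O(M^2).
\]
Each $r_jf$ is a combination of members of $\mathcal F$ with coefficients $O(M)$. So \eqref{eq:generic} gives
\[
\Big|\sum_{j<n}\frac{\mu(r_jf)}{j+k+1}\Big|\ll T^{-\kappa}+MT^{-\kappa}+M^2\ll T^{-\kappa}+M^2.
\]
The Hilbert matrix $\big(\frac1{j+k+1}\big)_{0\le j,k<n}$ is invertible, so the same bound holds for each $|\mu(r_jf)|$. By Lemma~\ref{lem:p}(c) it then holds for each $p(r_j)$. Using the second half of \eqref{eq:gap}, and absorbing the constant into $R$, we obtain
\begin{equation}\label{eq:bootstrap}
M(T)\le R^2\big(T^{-\kappa}+M(T)^2\big).
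\end{equation}

\emph{Step 3: doubling the time.} Let $T_0$ be the least power of two with $T_0^\kappa\ge R^6$. Then $T_0\le\tau$ and $M(T_0)\ll T_0^n\norm r\ll R^{-4}$, so $M(T_0)\le R^{-3}$. Suppose that $M(T)\le R^{-3}$ for a power of two $T\in[T_0,\tau]$. Then the quadratic term in \eqref{eq:bootstrap} can be absorbed, and
\[
M(T)\le2R^2T^{-\kappa}\le2R^{-4}.
\]
It follows that $M(2T)\le2^nM(T)\le R^{-3}$. By induction, the displayed bound holds for the largest power of two $T\le\tau$. Hence
\[
\norm r\le M(T)\ll R^2\tau^{-\kappa}.
\]

\emph{Step 4: conclusion.} Let $Y'$ and $Z$ lie in the unit ball of $\Fs$. Write $\Ad(\exp Y')Z=Z_\Fs+Z_\Fr$ according to $\Fg=\Fs\oplus\Fr$. By \eqref{eq:gap} and Lemma~\ref{lem:p}(b),
\[
R^{-1}\norm{Z_\Fr}\le p(Z_\Fr)\le p(\Ad(\exp Y')Z)+p(Z_\Fs)\ll\tau^{-n}.
\]
Thus $\Delta(\exp Y')\ll R\tau^{-n}$. Clearly $\Delta(\exp r)\ll\norm r$. The proposition follows by applying \eqref{eq:leibniz} to $b=\exp(\sigma(Y))\exp(r)\exp(-Y)$.
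\end{proof}

\begin{corollary}\label{cor:step}
There is $A_4\ge1$ with the following property. Let $R\ge R_0$ with $R^{A_4}\le D$. Suppose that $\mu$ is $R^{-A_4}$-almost invariant under an invariant subspace $\Fs$ with $\Fh\subset\Fs\subsetneq\Fg$. Then $\mu$ is $R^{-1/2}$-almost invariant under an invariant subspace $\Fs'\supsetneq\Fs$.
\end{corollary}

\begin{proof}
Define $\tau$ and $A_4$ by $\tau^\kappa=R^{A_2A_3+3}$ and $R^{A_4}=\tau^{2n}$. The first half of \eqref{eq:gap} holds by assumption. Suppose that the second half holds too. Apply Proposition~\ref{prop:closing}, with $R^{A_3}$ in place of $R$, to the set $E$ of Proposition~\ref{prop:generic}. By Proposition~\ref{prop:shear}, the resulting element $b$ satisfies
\[
R^{-A_2A_3}\le\Delta(b)\ll R^2\tau^{-\kappa}=R^{-A_2A_3-1}.
\]
This is impossible, as $R$ is large. So some unit vector $Z\in\Fs^\perp$ has $p(Z)<R^{-1}$, and Lemma~\ref{lem:enlarge} applies with $\varepsilon=R^{-1}$.
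\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first iterate Corollary~\ref{cor:step}.

\begin{proposition}\label{prop:full}
If $Q\ge R_0$ and $Q^{(2A_4)^n}\le D$, then $\mu$ is $Q^{-1}$-almost invariant under $\Fg$.
\end{proposition}

\begin{proof}
Put $Q_j=Q^{(2A_4)^j}$. The measure $\mu$ is $Q_n^{-1}$-almost invariant under $\Fh$. For $0\le j<n$, Corollary~\ref{cor:step} with $R=Q_j^2$ leads from $Q_{j+1}^{-1}$-almost invariance under a proper invariant subspace containing $\Fh$ to $Q_j^{-1}$-almost invariance under a larger one. We reach $\Fg$ in at most $n$ steps.
\end{proof}

As in \cite[\S15]{EMV}, it remains to use the spectral gap on $xG^+$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We will apply Propositions~\ref{prop:avoid} and~\ref{prop:full} once each, with parameters of the form $R_0^\star$. Their hypotheses then read $R_0^\star\le D$. Since $R_0=D^\delta$, we can fix $\delta$, depending only on $G$ and $H$, so that both hold.

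Apply Proposition~\ref{prop:avoid} with $R=R_0^{1/\alpha}$, together with \eqref{eq:reduction}. We obtain a small ball $\mathcal B\subset G^+$ about the identity, with $\vol(\mathcal B)\ge R_0^{-2A_5}$ for some $A_5$, such that $b\mapsto yb$ is injective on $\mathcal B$ for all $y\in xH$ outside a set of $\mu$-measure $O(R_0^{-1})$. Put
\[
T=R_0^{(A_5+1)/\kappa},\qquad Q=(R_0T^n)^2.
\]
Let $\nu=\mu_{xG^+}$, let $\norm f_{C^1}\le1$, and let $F=I^\nu_{T,0}f$. Then $\mu(F)=\mu(f)-\nu(f)$ and $|F|\le2$. By \eqref{eq:variance}, $\norm F_{L^2(\nu)}\ll T^{-\kappa}$ and $\norm F_{C^1}\ll T^n$. Proposition~\ref{prop:full} and Lemma~\ref{lem:p}(a) give
\[
\mu(F)=\int_X\frac1{\vol(\mathcal B)}\int_{\mathcal B}F(yb)\,db\,d\mu(y)+O(Q^{-1/2}T^n).
\]
The error term is $O(R_0^{-1})$, and so is the contribution of the exceptional points $y$. For the other points, the Cauchy--Schwarz inequality bounds the inner average by
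\[
O\big(\vol(\mathcal B)^{-1/2}\norm F_{L^2(\nu)}\big)=O(R_0^{A_5}T^{-\kappa})=O(R_0^{-1}).
\]
Therefore $|\mu(f)-\nu(f)|\ll R_0^{-1}=D^{-\delta}$. Since $\minht(xH)\gg1$ and $\norm\cdot_{C^1}\ll\Sob_d$, the theorem follows.
\end{proof}

\end{document}
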